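\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,bm,cite,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{An elementary proof of robust recovery of complex exponential signals from random Gaussian projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Qu, Xu and Ye proved that Hankel nuclear norm minimization robustly recovers a sum of $R$ complex exponentials of length $2N-1$ from $O(R\ln^2N)$ scaled Gaussian projections, with no separation or incoherence assumption. We give a short proof of their theorem from first principles. Fourier inversion places every normalized reconstruction error in one polytope with at most $8N$ vertices, and the formula for the variance of an average then reduces the theorem to a union bound for chi-square variables. The proof uses no Gaussian width, no Gaussian comparison theorem, no subdifferential and no estimate for the norm of a random matrix. It covers all signals simultaneously. With a different polytope, the same argument lowers the number of projections to $O(R\ln(eN/R))$.
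\end{abstract}

\section{Introduction}

Sums of a few complex exponentials are a basic signal model in medical imaging, analog-to-digital conversion and nuclear magnetic resonance spectroscopy. Acquiring data in these fields is slow or costly, so one wants to determine the signal from as few measurements as possible.

We work in the setting of Cai, Qu, Xu and Ye \cite{CQXY}. The unknown vector $\hat{\bm{x}}\in\mathbb{C}^{2N-1}$ has entries
\begin{equation}\label{eq:signal}
\hat{x}_j=\sum_{k=1}^{R}c_kz_k^j,\qquad j=0,1,\ldots,2N-2,
\end{equation}
with arbitrary $c_k,z_k\in\mathbb{C}$, and it is observed through a matrix $\mathcal{A}\in\mathbb{C}^{M\times(2N-1)}$. To each $\bm{x}\in\mathbb{C}^{2N-1}$ we attach the Hankel matrix $\bm{H}(\bm{x})=[x_{l+l'}]_{l,l'=0}^{N-1}$. Since $\bm{H}(\hat{\bm{x}})$ has low rank, the signal is estimated by minimizing the nuclear norm $\|\cdot\|_*$, that is, the sum of the singular values. For exact data $\bm{b}=\mathcal{A}\hat{\bm{x}}$ the program is
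\begin{equation}\label{eq:min}
\min_{\bm{x}}\|\bm{H}(\bm{x})\|_*\qquad\mbox{subject to}\quad\mathcal{A}\bm{x}=\bm{b},
\end{equation}
and for data with an error of norm at most $\delta$ it is
\begin{equation}\label{eq:minnoise}
\min_{\bm{x}}\|\bm{H}(\bm{x})\|_*\qquad\mbox{subject to}\quad\|\mathcal{A}\bm{x}-\bm{b}\|_2\leq\delta.
\end{equation}

The main theorem of \cite{CQXY} says that both programs succeed with $O(R\ln^2N)$ scaled Gaussian projections, however close the $z_k$ are. Our purpose is to prove this theorem by elementary means. The idea is that the Hankel structure makes the problem finite: it is enough that the Gaussian matrix roughly preserves the lengths of the vectors in an explicit finite list. The argument relates to earlier work as follows.

\begin{itemize}
\item {\bf The original proof.} The proof in \cite{CQXY} passes from complex to real matrices and applies Gordon's theorem \cite{Gordon} to a descent cone, in the framework of \cite{CRPW}. It bounds the Gaussian width of this cone through the polar cone and the subdifferential of the nuclear norm. What remains is the expected spectral norm of a weighted Gaussian Hankel matrix, which is estimated by a combinatorial computation of high moments.

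\item {\bf Known shortcuts.} Parts of that proof can be shortened with existing tools. The polar cone can be avoided by comparing the nuclear and Frobenius norms of a descent direction. The moment computation can be replaced by the matrix Gaussian series inequality \cite{Tropp}, or by bounding the matrix through its trigonometric symbol or a circulant embedding \cite{Meckes,Hokanson}. Huang and Li \cite{HuangLi} combine the norm comparison and a circulant embedding with the small ball method to treat rank-one measurements of Toeplitz matrices. Wu, Cai, Xu and Yang \cite{WCXY} obtain a restricted isometry property for the Hankel model from $O(R\ln^2N)$ projections, using chaos processes and majorizing measures. All these routes estimate the norm of a random matrix and then insert it into a general theorem on random processes. We need neither step.

\item {\bf Sources of our argument.} Lemma \ref{lem:descent} is the standard norm comparison, proved by the splitting of Recht, Fazel and Parrilo \cite{RFP}. Lemma \ref{lem:polytope} is a dual form of the circulant embedding bound. Lemma \ref{lem:gain} uses Maurey's empirical method \cite{Pisier} in the manner of Oliveira's transfer principle \cite[Lemma 5.1]{Oliveira}; see also Lecu\'e and Mendelson \cite{LM}. Those two papers start from a lower bound on all sparse vectors, whereas we test only finitely many averages. Our contribution is to read the Fourier bound as an inclusion in a polytope, after which the averaging argument proves the whole theorem. All three lemmas are proved in full.
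\end{itemize}

Section \ref{sec:model} states the theorem, and Section \ref{sec:proof} contains its complete proof. The remaining material goes beyond \cite{CQXY} and is not used in that proof. Section \ref{sec:extension} removes a logarithm from the number of projections, and the appendix treats uniqueness of the minimizer for noisy data.

\section{Model and Main Results}\label{sec:model}

Throughout, $M$, $N$ and $R$ are positive integers. A signal of the form \eqref{eq:signal} satisfies
$$
\bm{H}(\hat{\bm{x}})=\sum_{k=1}^Rc_k\,(1,z_k,\ldots,z_k^{N-1})^T(1,z_k,\ldots,z_k^{N-1}),
$$
so $\mathrm{rank}\,\bm{H}(\hat{\bm{x}})\leq R$. We use nothing else about the signal. For $0\leq j\leq 2N-2$, the entry $x_j$ occurs
$$
K_j=\min\{j+1,\,2N-1-j\}
$$
times in $\bm{H}(\bm{x})$. Hence the matrix $\mathcal{D}=\mathrm{diag}(\sqrt{K_0},\ldots,\sqrt{K_{2N-2}})$ satisfies $\|\mathcal{D}\bm{x}\|_2=\|\bm{H}(\bm{x})\|_F$.

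\begin{theorem}\label{thm:main}
Let $\mathcal{A}=\mathcal{B}\mathcal{D}$, where the real and imaginary parts of the entries of $\mathcal{B}\in\mathbb{C}^{M\times(2N-1)}$ are independent standard Gaussian variables. Put $C_1=250$, let $\epsilon>0$, and suppose that
$$
M\geq(C_1\sqrt{R}\ln N+\sqrt{2}\epsilon)^2+1.
$$
With probability at least $1-2e^{-M/8}$, the following hold for all $\hat{\bm{x}}$ with $\mathrm{rank}\,\bm{H}(\hat{\bm{x}})\leq R$.
\begin{enumerate}
\item[(a)] If $\bm{b}=\mathcal{A}\hat{\bm{x}}$, then $\hat{\bm{x}}$ is the unique solution of \eqref{eq:min}.
\item[(b)] If $\|\bm{b}-\mathcal{A}\hat{\bm{x}}\|_2\leq\delta$, then every solution $\tilde{\bm{x}}$ of \eqref{eq:minnoise} satisfies $\|\mathcal{D}(\tilde{\bm{x}}-\hat{\bm{x}})\|_2\leq2\delta/\epsilon$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1]{CQXY} in a slightly stronger form. There the signal is fixed in advance, the probability is $1-2e^{-(M-1)/8}$, and $C_1$ is an unspecified universal constant. We have not tried to make $C_1$ small. The statement of (b) in \cite{CQXY} calls $\tilde{\bm{x}}$ the unique solution, while the proof there, like ours, bounds an arbitrary solution. The appendix shows that this wording is justified with probability one.

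The two corollaries of \cite{CQXY} are also covered. Theorem \ref{thm:main} applies to every Hankel matrix of rank at most $R$, and reversing the order of the columns turns a Toeplitz matrix into a Hankel matrix with the same singular values.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof concerns the set of unit vectors
$$
\mathfrak{T}=\left\{\mathcal{D}\bm{h}~\big|~\bm{h}\in\mathbb{C}^{2N-1},~\|\mathcal{D}\bm{h}\|_2=1,~\|\bm{H}(\bm{h})\|_*\leq\sqrt{8R}\right\}.
$$
We show that $\mathfrak{T}$ contains every normalized error, that it lies in a polytope with few vertices, and that $\mathcal{B}$ is bounded below on the unit vectors of such a polytope.

\subsection{Descent directions of the nuclear norm}

\begin{lemma}\label{lem:descent}
If $\mathrm{rank}\,\bm{X}\leq R$ and $\|\bm{X}+\bm{Z}\|_*\leq\|\bm{X}\|_*$, then $\|\bm{Z}\|_*\leq\sqrt{8R}\,\|\bm{Z}\|_F$.
\end{lemma}
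\begin{proof}
Let $\bm{P}$ and $\bm{Q}$ be the orthogonal projectors onto the ranges of $\bm{X}$ and $\bm{X}^*$. Split $\bm{Z}$ into the orthogonal pieces
$$
\bm{Z}_1=\bm{P}\bm{Z}+(\bm{I}-\bm{P})\bm{Z}\bm{Q},\qquad \bm{Z}_2=(\bm{I}-\bm{P})\bm{Z}(\bm{I}-\bm{Q}).
$$
The matrices $\bm{X}$ and $\bm{Z}_2$ have orthogonal column spaces and orthogonal row spaces, so their nuclear norms add:
$$
\|\bm{X}\|_*+\|\bm{Z}_2\|_*=\|\bm{X}+\bm{Z}-\bm{Z}_1\|_*\leq\|\bm{X}\|_*+\|\bm{Z}_1\|_*.
$$
As $\mathrm{rank}\,\bm{Z}_1\leq2R$, we get $\|\bm{Z}\|_*\leq2\|\bm{Z}_1\|_*\leq2\sqrt{2R}\,\|\bm{Z}_1\|_F\leq\sqrt{8R}\,\|\bm{Z}\|_F$.
\end{proof}

\subsection{A polytope containing $\mathfrak{T}$}

The next lemma is the only step that depends on the Hankel structure.

\begin{lemma}\label{lem:polytope}
For $N\geq2$, the set $\mathfrak{T}$ lies in the convex hull of a set $\mathfrak{V}$ of at most $8N$ vectors, each of squared norm at most $80R\ln N$.
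\end{lemma}
\begin{proof}
Put $n=2N-1$, let $\omega$ range over the $n$-th roots of unity, and set $\bm{f}_\omega=n^{-1/2}(1,\omega,\ldots,\omega^{N-1})^T$. Parseval's identity reads $\sum_\omega|\bm{f}_\omega^T\bm{p}|^2=\|\bm{p}\|_2^2$ for $\bm{p}\in\mathbb{C}^N$. Given $\mathcal{D}\bm{h}\in\mathfrak{T}$, define
$$
\alpha_\omega=\bm{f}_\omega^T\bm{H}(\bm{h})\bm{f}_\omega=\frac1n\sum_{j=0}^{n-1}K_jh_j\omega^j.
$$
Take a singular value decomposition $\bm{H}(\bm{h})=\sum_i\sigma_i\bm{p}_i\bm{q}_i^T$ with unit vectors $\bm{p}_i,\bm{q}_i$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:l1}
\sum_\omega|\alpha_\omega|\leq\sum_i\sigma_i\sum_\omega|\bm{f}_\omega^T\bm{p}_i|\,|\bm{f}_\omega^T\bm{q}_i|\leq\sum_i\sigma_i\leq\sqrt{8R}.
\end{equation}
Fourier inversion gives $K_jh_j=\sum_\omega\alpha_\omega\omega^{-j}$, that is,
$$
\mathcal{D}\bm{h}=\sum_\omega\alpha_\omega\bm{a}_\omega,\qquad\mbox{where}\quad[\bm{a}_\omega]_j=\omega^{-j}/\sqrt{K_j}.
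$$
By \eqref{eq:l1}, $\sum_\omega(|\mathrm{Re}\,\alpha_\omega|+|\mathrm{Im}\,\alpha_\omega|)\leq4\sqrt{R}$. So $\mathcal{D}\bm{h}$ lies in the convex hull of the symmetric set $\mathfrak{V}$ formed by the $4n$ vectors $\pm4\sqrt{R}\,\bm{a}_\omega$ and $\pm4\imath\sqrt{R}\,\bm{a}_\omega$. Finally, $\|\bm{a}_\omega\|_2^2=\sum_j1/K_j\leq2(1+\ln N)\leq5\ln N$.
\end{proof}

\subsection{Bound of minimum gain via averaging}

For a finite set $\mathfrak{V}\subset\mathbb{C}^{2N-1}$ and a positive integer $L$, let $\mathfrak{V}_L$ be the set of averages $(\bm{v}_1+\cdots+\bm{v}_L)/L$ with $\bm{v}_i\in\mathfrak{V}$. Repetitions are allowed, so $\mathfrak{V}\subset\mathfrak{V}_L$.

\begin{lemma}\label{lem:gain}
Suppose that $L\geq8\max_{\bm{v}\in\mathfrak{V}}\|\bm{v}\|_2^2$ and $M\geq24\ln|\mathfrak{V}_L|$. With probability at least $1-2e^{-M/8}$, every unit vector $\bm{y}$ in the convex hull of $\mathfrak{V}$ satisfies $\|\mathcal{B}\bm{y}\|_2^2\geq M/2$.
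\end{lemma}
\begin{proof}
For fixed $\bm{w}\neq\bm{0}$, the ratio $\xi=\|\mathcal{B}\bm{w}\|_2^2/\|\bm{w}\|_2^2$ is chi-square with $2M$ degrees of freedom, so $\mathsf{E}e^{t\xi}=(1-2t)^{-M}$ for $t<1/2$. Markov's inequality with $t=-1/2$ and $t=1/4$ shows that
\begin{equation}\label{eq:chi}
M\|\bm{w}\|_2^2\leq\|\mathcal{B}\bm{w}\|_2^2\leq4M\|\bm{w}\|_2^2
\end{equation}
fails with probability at most $e^{M/2}2^{-M}+e^{-M}2^M\leq2e^{-M/6}$. Therefore \eqref{eq:chi} holds for all $\bm{w}\in\mathfrak{V}_L$, except with probability at most $2e^{M/24-M/6}=2e^{-M/8}$.

Fix a matrix $\mathcal{B}$ with this property. A unit vector $\bm{y}$ in the convex hull of $\mathfrak{V}$ is the mean of a random vector $\bm{v}$ with values in $\mathfrak{V}$. Let $\bm{w}\in\mathfrak{V}_L$ be the average of $L$ independent copies of $\bm{v}$. Then $\mathsf{E}\|\bm{w}\|_2^2\geq\|\bm{y}\|_2^2=1$. Apply the lower bound in \eqref{eq:chi} to $\bm{w}$, then the formula for the variance of an average, then the upper bound in \eqref{eq:chi} to $\bm{v}$:
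\[
M\leq\mathsf{E}\|\mathcal{B}\bm{w}\|_2^2
=\|\mathcal{B}\bm{y}\|_2^2+\frac{\mathsf{E}\|\mathcal{B}\bm{v}\|_2^2-\|\mathcal{B}\bm{y}\|_2^2}{L}
\leq\|\mathcal{B}\bm{y}\|_2^2+\frac{4M\,\mathsf{E}\|\bm{v}\|_2^2}{L}
\leq\|\mathcal{B}\bm{y}\|_2^2+\frac M2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that, with probability at least $1-2e^{-M/8}$,
\begin{equation}\label{eq:gain}
\|\mathcal{B}\bm{y}\|_2\geq\sqrt{M/2}\qquad\mbox{for all }\bm{y}\in\mathfrak{T}.
\end{equation}
For $N=1$ the space is one-dimensional, and \eqref{eq:chi} for a single vector suffices. For $N\geq2$, take $\mathfrak{V}$ from Lemma \ref{lem:polytope} and $L=\lceil640R\ln N\rceil\leq642R\ln N$. Then $|\mathfrak{V}_L|\leq(8N)^L\leq N^{4L}$, so
$$
24\ln|\mathfrak{V}_L|\leq96\cdot642\,R\ln^2N\leq C_1^2R\ln^2N\leq M,
$$
and Lemma \ref{lem:gain} gives \eqref{eq:gain}.

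We finish in the usual way \cite{CRPW,CQXY}. Problem \eqref{eq:minnoise} has a solution, since it minimizes a norm over a closed set containing $\hat{\bm{x}}$. Let $\tilde{\bm{x}}$ be any solution and put $\bm{h}=\tilde{\bm{x}}-\hat{\bm{x}}$. Then $\|\bm{H}(\hat{\bm{x}})+\bm{H}(\bm{h})\|_*\leq\|\bm{H}(\hat{\bm{x}})\|_*$. By Lemma \ref{lem:descent}, either $\bm{h}=\bm{0}$ or $\mathcal{D}\bm{h}/\|\mathcal{D}\bm{h}\|_2\in\mathfrak{T}$. The hypothesis on $M$ implies $\epsilon\leq\sqrt{M/2}$, so \eqref{eq:gain} yields
$$
\epsilon\|\mathcal{D}\bm{h}\|_2\leq\|\mathcal{B}\mathcal{D}\bm{h}\|_2\leq\|\mathcal{A}\tilde{\bm{x}}-\bm{b}\|_2+\|\bm{b}-\mathcal{A}\hat{\bm{x}}\|_2\leq2\delta.
$$
This proves (b), and the case $\delta=0$ proves (a).
\end{proof}

\section{Extension to $O(R\ln(eN/R))$ Projections}\label{sec:extension}

One factor $\ln N$ in Theorem \ref{thm:main} comes from the sum $\sum_j1/K_j$. It disappears when the Fourier transform is applied separately on each range where $K_j$ is roughly constant. This dyadic splitting is suggested by Peller's description of trace class Hankel operators \cite[Chapter 6]{Peller}. A bound of order $R\ln N$ is known for atomic norm minimization with separated frequencies \cite{HS}. To our knowledge, the following bound for \eqref{eq:min} and \eqref{eq:minnoise} is new.

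\begin{theorem}\label{thm:sharp}
There is a universal constant $C_2$ with the following property. If $\mathcal{A}$ is as in Theorem \ref{thm:main}, $R\leq N$ and $M\geq C_2R\ln(eN/R)$, then the conclusion of Theorem \ref{thm:main} holds with $\epsilon=\sqrt{M/2}$.
\end{theorem}
\begin{proof}
Cut each of the ranges $0\leq j\leq N-1$ and $N\leq j\leq2N-2$ into the maximal intervals $J$ on which $s\leq K_j<2s$, where $s=s(J)\in\{1,2,4,\ldots\}$. Then $|J|\leq s\leq N$, and each value of $s$ belongs to at most two intervals. Put
$$
I_J=\left\{l\in\{0,\ldots,N-1\}~\big|~|2l-j|\leq s/2\mbox{ for some }j\in J\right\},
$$
and let $m_{J,j}$ count the pairs $(l,l')\in I_J\times I_J$ with $l+l'=j$. These sets have three properties.
\begin{enumerate}
\item[(i)] $m_{J,j}\geq s/2$ for $j\in J$. Indeed, along the $j$-th anti-diagonal, $2l-j=j-2l'$ runs from $1-K_j$ to $K_j-1$ in steps of $2$, and at least $s/2$ of these values lie in $[-s/2,s/2]$.
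\item[(ii)] Each $l$ lies in at most six sets $I_J$. Indeed, $|K_{2l}-K_j|\leq|2l-j|$, so $l\in I_J$ forces $s/2\leq K_{2l}<5s/2$, which leaves at most three values of $s$.
\item[(iii)] The elements of $I_J+I_J$ are distinct modulo $2s$, and hence so are those of $I_J$. Indeed, $I_J+I_J$ lies in $[\min J-s/2,\,\max J+s/2]$, an interval of length at most $2s-1$.
\end{enumerate}

For each $J$, let $\omega$ range over the $2s$-th roots of unity. This gives at most $8N$ pairs $(J,\omega)$. Let $\bm{f}_{J,\omega}\in\mathbb{C}^N$ have entries $\omega^l/\sqrt{2s}$ for $l\in I_J$ and $0$ elsewhere. By (ii), (iii) and Parseval's identity, $\sum_{J,\omega}|\bm{f}_{J,\omega}^T\bm{p}|^2\leq6\|\bm{p}\|_2^2$. For $\mathcal{D}\bm{h}\in\mathfrak{T}$, the computation \eqref{eq:l1} now shows that the numbers
$$
\alpha_{J,\omega}=\bm{f}_{J,\omega}^T\bm{H}(\bm{h})\bm{f}_{J,\omega}=\frac1{2s}\sum_{j\in I_J+I_J}m_{J,j}h_j\omega^j
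$$
satisfy $\sum_{J,\omega}|\alpha_{J,\omega}|\leq6\sqrt{8R}$. By (i), (iii) and Fourier inversion,
$$
\mathcal{D}\bm{h}=\sum_{J,\omega}\alpha_{J,\omega}\bm{a}_{J,\omega},\qquad\mbox{where}\quad
[\bm{a}_{J,\omega}]_j=\begin{cases}\omega^{-j}\sqrt{K_j}/m_{J,j},&j\in J,\\0,&j\notin J,\end{cases}
$$
and $\|\bm{a}_{J,\omega}\|_2^2\leq s\cdot2s/(s/2)^2=8$. Thus $\mathfrak{T}$ lies in the convex hull of the set $\mathfrak{V}$ of the vectors $\pm24\sqrt{R}\,\bm{a}_{J,\omega}$ and $\pm24\imath\sqrt{R}\,\bm{a}_{J,\omega}$. There are at most $32N$ of them, each of squared norm at most $4608R$.

Take $L=8\cdot4608R$. An average does not depend on the order of its terms, so
$$
|\mathfrak{V}_L|\leq\binom{32N+L}{L}\leq\left(e+\frac{32eN}{L}\right)^L\leq\left(\frac{2eN}{R}\right)^L\leq\left(\frac{eN}{R}\right)^{2L}.
$$
With $C_2=48\cdot8\cdot4608$, Lemma \ref{lem:gain} gives \eqref{eq:gain}. The last paragraph of the proof of Theorem \ref{thm:main} then applies with $\epsilon=\sqrt{M/2}$.
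\end{proof}

For $2\leq R\leq N/4$, no matrix $\mathcal{A}$ achieves (a) for all signals with a smaller order of $M$. To see this, consider $x_j=\sum_{k=1}^{N}c_ke^{2\pi\imath jk/N}$ with $\bm{c}\in\mathbb{R}^N$. The singular values of $\bm{H}(\bm{x})$ are $N|c_k|$. So (a) implies that $\ell_1$ minimization recovers every $R$-sparse $\bm{c}$ from $2M$ real linear measurements. By \cite{FPRU}, recovering all $2r$-sparse vectors of $\mathbb{R}^N$ in this way takes at least $r\ln(N/(4r))/\ln9$ measurements. The claim follows with $r=\lfloor R/2\rfloor$.

\appendix
\section{Uniqueness of the Minimizer for Noisy Data}

The error bounds above hold for every minimizer and do not depend on this appendix. For completeness, we show that there is almost surely only one.

We use three standard facts about semialgebraic sets \cite[Chapters 2, 4 and 7]{vdD}. Sets defined from semialgebraic sets by quantifiers are semialgebraic. The domain of a semialgebraic function splits into finitely many semialgebraic $C^1$ manifolds on each of which the function is $C^1$. If all nonempty fibers of a semialgebraic map have dimension at most (at least) $d$, then the dimension of its domain is at most (at least) that of its image plus $d$. All dimensions below are real.

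\begin{proposition}
For all $\mathcal{A}\in\mathbb{C}^{M\times(2N-1)}$ outside a set of Lebesgue measure zero, and for all $\bm{b}$ and $\delta\geq0$, problem \eqref{eq:minnoise} has at most one solution.
\end{proposition}
\begin{proof}
Put $n=2N-1$ and $\nu(\bm{x})=\|\bm{H}(\bm{x})\|_*$. Let $\nu^\circ$ be the dual norm for the inner product $\mathrm{Re}\,\bm{u}^*\bm{x}$ on $\mathbb{C}^n$. Both norms are semialgebraic. Let $\mathfrak{P}$ be the set of pairs of nonzero vectors $(\bm{u},\bm{d})$ such that, for some $t>0$ and some $\bm{x}_1,\bm{x}_2$,
$$
\bm{d}=\bm{x}_1-\bm{x}_2,\qquad\nu(\bm{x}_i)=t,\qquad\mathrm{Re}\,\bm{u}^*\bm{x}_i=t\,\nu^\circ(\bm{u})\qquad(i=1,2).
$$
Split $\mathbb{C}^n$ into finitely many semialgebraic manifolds on which $\nu^\circ$ is $C^1$, and let $S$ be the one containing $\bm{u}$. The two nonnegative functions $\bm{u}'\mapsto t\,\nu^\circ(\bm{u}')-\mathrm{Re}\,\bm{x}_i^*\bm{u}'$ vanish at $\bm{u}$, so their derivatives along $S$ vanish there. Subtracting, we see that $\bm{d}$ is normal to $S$ at $\bm{u}$. Hence $\dim\mathfrak{P}\leq2n$.

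Suppose that \eqref{eq:minnoise} has solutions $\bm{x}_1\neq\bm{x}_2$. Their common value $t$ is positive. Moreover $\mathcal{A}\bm{x}_1=\mathcal{A}\bm{x}_2$, since otherwise their midpoint would be strictly feasible and could be shrunk to a feasible point of value less than $t$. So both points minimize $\nu$ on $\bm{x}_1+\ker\mathcal{A}$. Separating this affine space from the ball $\{\nu<t\}$ gives a vector $\bm{u}=\mathcal{A}^*\bm{\lambda}$ with $(\bm{u},\bm{x}_1-\bm{x}_2)\in\mathfrak{P}$. Thus $\mathcal{A}$ lies in the projection onto the last component of
$$
\mathfrak{G}=\left\{(\bm{u},\bm{d},\bm{\lambda},\mathcal{A})~\big|~(\bm{u},\bm{d})\in\mathfrak{P},~\bm{\lambda}\in\mathbb{C}^M\setminus\{\bm{0}\},~\mathcal{A}^*\bm{\lambda}=\bm{u},~\mathcal{A}\bm{d}=\bm{0}\right\}.
$$

For fixed $(\bm{u},\bm{d},\bm{\lambda})$, the admissible matrices, if there are any, form an affine space of dimension $2(M-1)(n-1)$. Therefore
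$$
\dim\mathfrak{G}\leq2n+2M+2(M-1)(n-1)=2Mn+2.
$$
Every nonempty fiber over a matrix $\mathcal{A}$ contains a three-dimensional family $(\zeta\bm{u},r\zeta\bm{d},\zeta\bm{\lambda})$ with $\zeta\in\mathbb{C}\setminus\{0\}$ and $r>0$. So the projection has dimension at most $2Mn-1$, and it has measure zero.
\end{proof}

Since $\mathcal{A}=\mathcal{B}\mathcal{D}$ has a density, the solution in Theorem \ref{thm:main}(b) is unique with probability one.

\end{document}
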